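\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Minimax Wasserstein rates for estimating factorizable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
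Densities on $[0,1]^d$ which are products of $\beta$-H\"older functions of $r$ variables can be estimated in total variation as if the dimension were $r$. Fan, Gu and Li asked for the minimax rate in Wasserstein distance, where the best known exponent still depends on $d$. We show that the rate is $n^{-(\beta+1)/(2\beta+r)}$. For $r\geq4$ this holds for all $\beta>0$, and the densities may vanish. For $r\in\{2,3\}$ it holds for densities bounded from below and all $\beta\geq1/4$, up to logarithmic factors if $r=2$. The threshold $1/4$ cannot be lowered: below it, a Markov chain of three scalar variables is already harder to estimate than any bivariate density. For $r\in\{2,3\}$ and $\beta<1/4$ we find the exponent if $d=r+1$ or $\beta=0$, and give upper and lower bounds otherwise. The proofs build on a second-order cancellation in the masses of cells which Bartl and Eckstein used for directed graphical models.
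\end{abstract}

\section{Introduction}

In many high-dimensional systems, each variable takes part in interactions that involve only a few variables at a time. The joint density is then a product of low-dimensional factors, and its rate of estimation in total variation is that of a single factor \cite{FGL,KKOC,VTA2}. For the Wasserstein distance this is much less clear. That distance rewards accuracy on coarse scales, and averaging a density over the cells of a coarse grid destroys its factorization. The purpose of this paper is to quantify how much of the structure survives such averaging, and to deduce the minimax rate.

\subsection{Setting and overview of the results}

\subsubsection{The estimation problem}

Let $\W$ be the first order Wasserstein distance between probability measures on $[0,1]^d$. We identify densities with measures. Given i.i.d.\ observations $X^1,\dots,X^n$ from a density $p$ in a class $\cQ$, the minimax risk is
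\[
R_n(\cQ):=\inf_{\hat\nu}\sup_{p\in\cQ}\E\,\W(\hat\nu,p),
\]
where $\hat\nu$ ranges over all estimators with values in the probability measures. For $\beta$-H\"older densities in dimension $d\geq3$ it is of order $n^{-(\beta+1)/(2\beta+d)}$, see \cite{Liang,NWB}.

\subsubsection{Factorizable densities}

Fix integers $2\leq r<d$ and numbers $\beta\geq0$, $L>1$, $a\in(0,1)$. For $\beta>0$ put $\ell:=\lceil\beta\rceil-1$. Let $C^\beta_L$ be the set of functions on $[0,1]^r$ whose derivatives of order at most $\ell$ are bounded by $L$, and whose derivatives of order $\ell$ are $(\beta-\ell)$-H\"older with constant $L$. Let $C^0_L$ be the set of Borel functions bounded by $L$. With $\cJ$ the family of all $r$-element subsets of $\{1,\dots,d\}$, define
\[
\cP:=\Big\{\text{densities } p(x)=\prod_{J\in\cJ}f_J(x_J) \text{ with } f_J\in C^\beta_L\Big\},
\qquad
\cP_+:=\{p\in\cP: p\geq a\}.
\]
For $\beta>0$ this is the exponential-interaction model of \cite{FGL}. For suitable $L$ and $a$, the class $\cP_+$ contains any given positive H\"older density that is Markov with respect to a graph with cliques of size at most $r$. The same goes for Bayesian networks with positive H\"older conditional densities and at most $r-1$ parents per node. Cycles and colliders are allowed. Since all $J\in\cJ$ may occur, the graph need not be known.

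Set
\[
\alpha^*:=\frac{\beta+1}{2\beta+r}.
\]
A single factor already forces $R_n(\cP_+)\gtrsim n^{-\alpha^*}$, see Lemma \ref{lem:basic}. Fan, Gu and Li \cite[Section 5]{FGL} prove an upper bound with exponent $(\beta+r/d)/(2\beta+r)$ and leave the minimax rate as an open problem. As $d$ grows, their exponent decreases to the one for total variation.

\subsubsection{Sharp rates without the ambient dimension}

For interactions of order at least four, neither a minimal smoothness nor positivity is needed.

\begin{theorem}\label{thm:A}
Let $r\geq4$ and $\beta\geq0$, with $(r,\beta)\neq(4,0)$. Then
\[
R_n(\cP)\asymp R_n(\cP_+)\asymp n^{-(\beta+1)/(2\beta+r)}.
\]
For $(r,\beta)=(4,0)$ this holds with an additional factor $\log n$ in the upper bound.
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:high} and Lemma \ref{lem:basic}.
\end{proof}

The orders two and three require a different estimator.

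\begin{theorem}\label{thm:B}
If $r=3$ and $\beta>(\sqrt2-1)/2\approx0.207$, then $R_n(\cP_+)\asymp n^{-(\beta+1)/(2\beta+3)}$. If $r=2$ and $\beta\geq1/4$, then
\[
n^{-1/2}\lesssim R_n(\cP_+)\lesssim(\log n)^C\,n^{-1/2},
\]
and one can take $C=1$ when $\beta>1/4$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:low} and Lemma \ref{lem:basic}.
\end{proof}

Thus for $\beta\geq1/4$ the minimax exponent over $\cP_+$ is $\alpha^*$, whatever $r$ and $d$ are. For example, for Lipschitz pair interactions between $d=100$ variables, the exponent improves from $0.255$ to $1/2$. All our upper bounds for $\cP_+$ also hold for the second order Wasserstein distance $\W_2$, see Lemma \ref{lem:scales}.

\subsubsection{Slower rates for rough factors}

Some restriction on $\beta$ in Theorem \ref{thm:B} is necessary. For $2\leq k\leq d-r+1$, put
\[
\alpha_k:=\frac12-\frac{r+k-3}{2(r+2k-2)}\Big(1-\frac{2k\beta}{r-1}\Big),
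\qquad
\gamma:=\frac12-\frac{d-2}{2(2d-r)}\Big(1-\frac{4\beta}{r-1}\Big).
\]

\begin{theorem}\label{thm:C}
Let $r\in\{2,3\}$ and $0\leq\beta\leq1/4$. Then
\[
n^{-\alpha^*}+\max_{2\leq k\leq d-r+1}n^{-\alpha_k}
\lesssim R_n(\cP_+)\lesssim n^{-\alpha^*}+(\log n)^Cn^{-\gamma}.
\]
If $d=r+1$, the two sides agree up to the logarithmic factor. If $\beta=0$, then $R_n(\cP)\asymp R_n(\cP_+)\asymp n^{-(d-r+2)/(4d-2r)}$.
\end{theorem}
\begin{proof}
Combine Theorems \ref{thm:high}, \ref{thm:low}, \ref{thm:lower} and Lemma \ref{lem:basic}. Note that $\gamma=\alpha_{d-r+1}$ if $d=r+1$ or $\beta=0$.
\end{proof}

For $r=2$ we have $\alpha_2=3/8+\beta/2$. Hence, in every dimension $d\geq3$, pair interactions have exponent $1/2$ if and only if $\beta\geq1/4$. For $r=3$ we have $\alpha_2=(3+4\beta)/10$, which is smaller than $\alpha^*$ for $\beta<(\sqrt6-2)/4\approx0.112$.

Some questions remain. Our bounds do not match in general when $r\in\{2,3\}$, $d\geq r+2$, and $\beta>0$ lies below the thresholds of Theorem \ref{thm:B}. We do not know whether that theorem holds for $\cP$. Finally, our constants depend on $d$, and we do not address computation or whether diffusion models attain these rates, which is also asked in \cite{FGL}.

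\subsubsection{Structure of the paper}

Section \ref{sec:high} reduces the problem to the estimation of cell masses and treats $r\geq4$ as well as $\beta=0$. Section \ref{sec:low} treats $r\in\{2,3\}$, and Section \ref{sec:lower} contains the lower bounds for rough factors. Two standard facts are proved in the Appendix.

\subsection{Related literature}

Models with low-order interactions in the log-density go back at least to Stone \cite{Stone}. Total variation rates for Markov random fields and factorizable densities are obtained in \cite{FGL,KKOC,VTA1,VTA2}. Splitting the Wasserstein distance into scales is classical \cite{Dudley,NWB}, and separate estimators for separate scales appear in \cite{FGL,OAS}.

Our starting point is the work of Bartl and Eckstein \cite{BE}. They consider directed graphs without colliders and kernels that are Lipschitz in total variation in both directions, and obtain sharp rates governed by a local dimension. Their setting corresponds to $\beta=1$, but also includes singular measures, which ours does not. Their key observation \cite[Section 3.2]{BE} is that replacing kernels by cell averages changes the masses of the cells only to second order: the linear term integrates to zero, and what remains is a product of errors from two different kernels. We use both parts of this observation. In Lemma \ref{lem:entropy}, cell averaging reduces the linear terms to few parameters, and the product form makes the remainder cheap to estimate. In Lemma \ref{lem:HS}, the variance is reduced because the two errors come from different factors.

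Several tools are taken from elsewhere. Lemma \ref{lem:signs} rests on Maurey's sampling argument \cite{Pisier}, and the norm in it is a variant of those used in matrix and tensor completion \cite{GPY,SS}. Lemma \ref{lem:correct} is a form of the slow rate for convex aggregation \cite{JN}. Section \ref{sec:low} follows the method of higher order expansions around a pilot estimator \cite{BM}, with a hyperbolic truncation as in \cite{RLTV}. The threshold $1/4$ is familiar from the estimation of integral functionals \cite{BR,BM}, and lower bounds by mixtures over very small cells are used in \cite{BM,RTLV}. For disjoint marginals, an inverse function theorem related to Lemma \ref{lem:Phi} is proved in \cite{CL}.

\subsection{Notation}

\begin{itemize}\setlength\itemsep{0pt}
\item Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,r,\beta,L,a$. We assume that $n$ exceeds such a constant.
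\item $[k]:=\{1,\dots,k\}$, $K:=|\cJ|$ and $B:=L^K$, so that $p\leq B$ for $p\in\cP$.
\item $h:=n^{-1/(2\beta+r)}$. Thus $n^{-\alpha^*}=h^{1+\beta}$ and $n^{-1/2}=h^{\beta+r/2}$.
\item $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure, and $\|\cdot\|_\infty$ is the supremum norm.
\item The resolutions $\lambda,N$ always belong to $\{1,2,4,\dots\}$. A $\lambda$-cell is a dyadic cube of side $1/\lambda$.
\item $\cS_\lambda$ is the space of functions on $[0,1]^d$ that are constant on $\lambda$-cells $c$. It has the orthonormal basis $\phi_c:=\lambda^{d/2}\mathbf 1_c$, and $P_\lambda$ is the orthogonal projection onto it.
\item $\bar p_\lambda\in\cS_\lambda$ is the histogram, so that $\langle\bar p_\lambda,g\rangle=\frac1n\sum_ig(X^i)$ for $g\in\cS_\lambda$. This average has variance at most $B\|g\|_2^2/n$.
\end{itemize}

\section{Upper bounds for interactions of order at least four}\label{sec:high}

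We estimate the cell averages $P_\lambda p$ separately for each $\lambda$ and then fit one density to all these estimates.

\begin{definition}\label{def:est}
Let $\cQ\in\{\cP,\cP_+\}$, and let $\hat g_\lambda$, $\lambda\leq n$, be $\cS_\lambda$-valued estimators. Fix a finite set $\cQ_n\subset\cQ$ such that each $p\in\cQ$ admits $q\in\cQ_n$ with $\|P_\lambda(p-q)\|_2\leq1/n$ for all $\lambda\leq n$. Let $\hat p$ minimize $\sum_{\lambda\leq n}\lambda^{-1}\|P_\lambda q-\hat g_\lambda\|_2$ over $q\in\cQ_n$.
\end{definition}

The set $\cQ_n$ exists because bounded subsets of $\cS_\lambda$ are totally bounded.

\begin{theorem}\label{thm:high}
For $\cQ=\cP$ and suitable $\hat g_\lambda$,
\[
\sup_{p\in\cP}\E\,\W(\hat p,p)\lesssim
\begin{cases}
n^{-\alpha^*}&\text{if } r\geq4 \text{ and } (r,\beta)\neq(4,0),\\
n^{-1/4}\log n&\text{if } (r,\beta)=(4,0),\\
n^{-\gamma}&\text{if } r\in\{2,3\}\text{ and }\beta=0.
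\end{cases}
\]
\end{theorem}

\subsection{Ingredients of the proof}

Write $e(\lambda):=\inf_{\hat g}\sup_{p\in\cQ}\E\|\hat g-P_\lambda p\|_2$ for the minimax risk at resolution $\lambda$.

\begin{lemma}\label{lem:scales}
If each $\hat g_\lambda$ attains $e(\lambda)$ up to $1/n$, then
\[
\sup_{p\in\cQ}\E\,\W(\hat p,p)\lesssim\frac1n+\sum_{\lambda\leq n}\frac{e(\lambda)}{\lambda}.
\]
For $\cQ=\cP_+$ the same holds for $\W_2$.
\end{lemma}
\begin{proof}
For $f\in C^1$, the Poincar\'e inequality on cells gives $\|P_\lambda f-P_{\lambda/2}f\|_2\lesssim\|\nabla f\|_2/\lambda$. Hence
\[
\int f(\hat p-p)=\sum_{\lambda\geq2}\langle P_\lambda f-P_{\lambda/2}f,P_\lambda(\hat p-p)\rangle
\lesssim\|\nabla f\|_2\sum_\lambda\frac{\|P_\lambda(\hat p-p)\|_2}{\lambda}.
\]
The terms with $\lambda>n$ in the last sum contribute $O(1/n)$. By the definition of $\hat p$, the others contribute at most $2/n+2\sum_{\lambda\leq n}\lambda^{-1}\|\hat g_\lambda-P_\lambda p\|_2$. The first claim follows by Kantorovich--Rubinstein duality. For the second, use $p\geq a$ and the inequality $\W_2(p,q)\leq2\sup\{\int f(q-p):\int|\nabla f|^2p\leq1\}$ from \cite{Peyre}.
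\end{proof}

We record two simple bounds:
\begin{equation}\label{eq:simple}
e(\lambda)\lesssim(\lambda^d/n)^{1/2},\qquad e(\lambda)\lesssim h^\beta.
\end{equation}
The histogram gives the first, and the second is trivial for $\beta=0$. For $\beta>0$, the class $C^\beta_L$ has an $\varepsilon$-net in supremum norm of log-cardinality $O(\varepsilon^{-r/\beta})$, see \cite{KT}. The same is then true of $\cP$, and we apply Lemma \ref{lem:net} with $\varepsilon=h^\beta$. In particular,
\begin{equation}\label{eq:fine}
\sum_{\lambda>1/h}\frac{e(\lambda)}{\lambda}\lesssim n^{-\alpha^*}.
\end{equation}

The next lemma describes what is left of a factorization after averaging. Let $\Sigma_\lambda$ be the set of products $\prod_{J\in\cJ}\sigma_J(x_J)$ in which each $\sigma_J$ has values in $\{-1,1\}$ and is constant on the $\lambda$-cells of $[0,1]^r$. This set is symmetric, and $\log|\Sigma_\lambda|\leq K\lambda^r$. Let $\cB_\lambda$ be its convex hull. For complex-valued $g\in\cS_\lambda$, put
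\[
\|g\|_*:=\min\Big\{\sum_{\sigma\in\Sigma_\lambda}|w_\sigma|: g=\sum_{\sigma\in\Sigma_\lambda}w_\sigma\sigma,\ w_\sigma\in\mathbb C\Big\}.
\]
A real function $g$ lies in $\cB_\lambda$ if and only if $\|g\|_*\leq1$. Applied to indicators of cells, part (i) below shows that this norm is finite.

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item[(i)] For bounded complex Borel functions $f_J$, we have $\|P_\lambda\prod_Jf_J(x_J)\|_*\leq2^K\prod_J\|f_J\|_\infty$.
\item[(ii)] For every $\varepsilon>0$, the set $\cB_\lambda$ has an $\varepsilon$-net in $L^2$ of log-cardinality $O(\lambda^r/\varepsilon^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) After splitting into real and imaginary parts, it suffices to show $P_\lambda\prod_Jf_J\in\cB_\lambda$ for $f_J$ with values in $[-1,1]$. Let $Y$ be uniform on $[0,1]^d$. On the cell with lower corner $x^0$, this function equals $\E\prod_Jf_J(x^0_J+Y_J/\lambda)$. Given $Y$, choose all values of all $\sigma_J$ independently, such that the value on the cell with corner $x_J^0$ has mean $f_J(x^0_J+Y_J/\lambda)$. Then $P_\lambda\prod_Jf_J=\E\prod_J\sigma_J\in\cB_\lambda$.

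(ii) For $\varepsilon\geq1$ the net $\{0\}$ suffices. Otherwise, write $g\in\cB_\lambda$ as the mean of a random element of $\Sigma_\lambda$. The average of $M=\lceil\varepsilon^{-2}\rceil$ independent copies has mean squared distance at most $1/M$ from $g$. There are at most $|\Sigma_\lambda|^M$ such averages.
\end{proof}

As a consequence, a bias that is small in $\|\cdot\|_*$ can be partly removed.

\begin{lemma}\label{lem:correct}
Let $\tilde g$ be an $\cS_\lambda$-valued estimator, let $A>0$, and let $\pi$ be the $L^2$-projection onto the convex set $A\cB_\lambda$. Put $\hat g:=\tilde g+\pi(\bar p_\lambda-\tilde g)$. For every deterministic $g$ with $P_\lambda p-g\in A\cB_\lambda$,
\[
\E\|\hat g-P_\lambda p\|_2\leq2\,\E\|\tilde g-g\|_2+CA^{1/2}(\lambda^r/n)^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $w:=P_\lambda p-g$ and $\xi:=\bar p_\lambda-P_\lambda p$. Since $\pi$ is $1$-Lipschitz,
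\[
\|\hat g-P_\lambda p\|_2\leq2\|\tilde g-g\|_2+\|\pi(w+\xi)-w\|_2.
\]
Since $w\in A\cB_\lambda$,
\[
\|\pi(w+\xi)-w\|_2^2\leq\langle\xi,\pi(w+\xi)-w\rangle\leq2A\max_{\sigma\in\Sigma_\lambda}\langle\xi,\sigma\rangle.
\]
Each $\langle\xi,\sigma\rangle$ is a centered average of $n$ independent signs. By Hoeffding's lemma, the expected maximum is at most $(2\log|\Sigma_\lambda|/n)^{1/2}$.
\end{proof}

The last ingredient is the second-order expansion of the cell masses.

\begin{lemma}\label{lem:entropy}
Let $\beta>0$, $N\geq\lambda$ and $\varepsilon:=(N^r/n)^{1/2}$. Then
\[
e(\lambda)\lesssim\varepsilon\sqrt{\log(2+N^{-\beta}/\varepsilon)}+N^{-\beta}(\lambda^r/n)^{1/4}.
\]
\end{lemma}
\begin{proof}
Take an $N^{-\beta}$-net of $C_L^\beta$ consisting of elements of $C_L^\beta$, and replace each element on each $N$-cell by its Taylor polynomial of degree $\ell$. This yields $\exp(O(N^r))$ tuples $(\tilde f_J)$ of uniformly bounded piecewise polynomials. For every $p=\prod_Jf_J\in\cP$, one of these tuples satisfies $\|g_J\|_\infty\lesssim N^{-\beta}$ for all $J$, where $g_J:=f_J-\tilde f_J$. Expanding the product gives
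\begin{equation}\label{eq:expand}
P_\lambda p=P_\lambda\prod_J\tilde f_J+\sum_JP_\lambda\Big(g_J\prod_{J'\neq J}\tilde f_{J'}\Big)+P_\lambda R,
\end{equation}
where $R$ is a sum of at most $2^K$ products, each containing at least two of the $g_J$. By Lemma \ref{lem:signs}(i), $P_\lambda R\in CN^{-2\beta}\cB_\lambda$.

Fix the tuple and $J$. Every $\lambda$-cell $c$ is a union of $N$-cells. Therefore, integrating the variables outside $J$ out of $\mathbf 1_c\prod_{J'\neq J}\tilde f_{J'}$ leaves a function of $x_J$ that is a polynomial of degree at most $K\ell$ on each $N$-cell. Such functions form a space of dimension $O(N^r)$, and the $J$-th linear term in \eqref{eq:expand} vanishes whenever $g_J$ is orthogonal to this space. So the sum of the linear terms lies in a ball of radius $CN^{-\beta}$ in a subspace of dimension $O(N^r)$ that depends only on the tuple.

This ball has an $\varepsilon$-net of log-cardinality $O(n\varepsilon^2\log(2+N^{-\beta}/\varepsilon))$. Put $\varepsilon':=N^{-\beta}(\lambda^r/n)^{1/4}$. By Lemma \ref{lem:signs}(ii), the remainders have an $\varepsilon'$-net of log-cardinality $O(\lambda^rN^{-4\beta}/\varepsilon'^2)=O(n\varepsilon'^2)$. Add the nets, take the union over all tuples, and apply Lemma \ref{lem:net}.
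\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

By Lemma \ref{lem:scales} and \eqref{eq:fine}, it remains to sum $e(\lambda)/\lambda$ over $\lambda\leq1/h$.

\medskip\noindent\emph{Step 1:} Let $\beta>0$ and $r\geq4$. By \eqref{eq:simple},
\[
\sum_{\lambda<h^{-2/d}}\frac{e(\lambda)}\lambda\lesssim h^{-1}n^{-1/2}=h^{\beta+r/2-1}\leq h^{1+\beta}.
\]
For $h^{-2/d}\leq\lambda\leq1/h$, put $t:=\lambda h\in[h,1]$ and $s:=\frac12+\frac1{2d}$. Let $N$ be the smallest power of two with $N\geq t^s/h$. Then $N\geq\lambda$, and
\[
(N^r/n)^{1/2}\asymp h^\beta t^{sr/2},\qquad N^{-\beta}\asymp h^\beta t^{-s\beta},\qquad(\lambda^r/n)^{1/4}=h^{\beta/2}t^{r/4}.
\]
Lemma \ref{lem:entropy} gives
\[
\frac{e(\lambda)}\lambda\lesssim h^{1+\beta}\Big(t^{sr/2-1}\sqrt{\log(2/t)}+t^{r/4-1}h^{\beta/2}t^{-s\beta}\Big).
\]
As $r\geq4$, we have $t^{sr/2-1}\leq t^{1/d}$ and $t^{r/4-1}\leq1$. Moreover,
\[
h^{\beta/2}t^{-s\beta}=\lambda^{-\beta/2}t^{-\beta/(2d)}\leq\lambda^{-\beta/2}h^{-\beta/(2d)}\leq\lambda^{-\beta/4}.
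\]
Both $t^{1/d}\sqrt{\log(2/t)}$ and $\lambda^{-\beta/4}$ have bounded sums over the powers of two $\lambda\leq1/h$, which proves the claim.

\medskip\noindent\emph{Step 2:} Let $\beta=0$. Lemma \ref{lem:signs}(i) and Lemma \ref{lem:correct} with $\tilde g=g=0$ give $e(\lambda)/\lambda\lesssim\lambda^{r/4-1}n^{-1/4}$. The sum over $\lambda\leq n^{1/r}$ is $O(n^{-1/r})$ for $r\geq5$ and $O(n^{-1/4}\log n)$ for $r=4$. For $r\leq3$, use this bound for all $\lambda>\lambda_*:=n^{1/(2d-r)}$, and the first bound in \eqref{eq:simple} for $\lambda\leq\lambda_*$. Both geometric sums are $O(\lambda_*^{d/2-1}n^{-1/2})=O(n^{-\gamma})$. \qed

\section{Upper bounds for interactions of order two and three}\label{sec:low}

Throughout this section, $r\in\{2,3\}$, $\beta>0$ and $\cQ=\cP_+$. We write $m:=r-1$ and $b:=\min\{\beta,1/2\}$.

\begin{theorem}\label{thm:low}
For suitable $\hat g_\lambda$, the estimator of Definition \ref{def:est} satisfies
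\[
\sup_{p\in\cP_+}\E\,\W(\hat p,p)\lesssim
\begin{cases}
n^{-1/2}\log n&\text{if } r=2\text{ and }\beta>1/4,\\
n^{-\alpha^*}&\text{if } r=3\text{ and }\beta>(\sqrt2-1)/2,\\
n^{-\alpha^*}+(\log n)^Cn^{-\gamma}&\text{if }\beta\leq1/4.
\end{cases}
\]
\end{theorem}

This will follow from a bound at a single resolution, in which a parameter $H$ trades variance against bias.

\begin{proposition}\label{prop:scale}
There is a constant $k_0$ such that, for $\lambda\leq1/h$ and $1\leq H\leq n^{1/m}$,
\[
e(\lambda)\lesssim\Big(\frac{\lambda^r}n\Big)^{1/2}+(\log n)^{k_0}\bigg(\frac{(\lambda^{r+1}H^m)^{1/2}}{n}+H^{-b}\Big(\frac{\lambda^r}n\Big)^{1/4}\bigg).
\]
\end{proposition}

\begin{remark}
The estimators of $P_\lambda p$ in Section \ref{sec:high} only use the counts of the $\lambda$-cells. We now use the positions of the observations within these cells as well. We write $p$ as a holomorphic function of its $r$-dimensional marginals, expand this function around a pilot estimator, and estimate the terms of a truncated expansion without bias. Two different factors share at most $m$ variables, which is why the variance involves $H^m$ and not $H^r$. The truncation error again consists of products, so Lemma \ref{lem:correct} applies to it.
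\end{remark}

\subsection{Recovering a density from its marginals}

In this subsection and the next, functions are complex-valued, bounded and Borel. For $W\subseteq[d]$, let $M_W$ be the operator that integrates out the variables outside $W$. The Hoeffding projections $Q_S:=\sum_{W\subseteq S}(-1)^{|S\setminus W|}M_W$ are mutually orthogonal and satisfy $M_W=\sum_{S\subseteq W}Q_S$. Put
\[
\Pi:=\sum_{|S|\leq r}Q_S,\qquad\cT:=\{f:\Pi f=f\},\qquad\cT_N:=\cT\cap\cS_N.
\]
The space $\cT$ consists of all sums of functions of $r$ variables, and it is a Banach space under $\|\cdot\|_\infty$. The operator $\Pi$ commutes with every $P_N$, and $M_S\Pi=M_S$ for $|S|\leq r$.

For $x\in[0,1]^d$ and $A\subseteq[d]$, let $\|f\|_{x,A}:=(M_A|f|^2)(x)^{1/2}$ be the $L^2$-norm of $f$ with the variables in $A$ frozen at $x_A$. This is $\|f\|_2$ for $A=\emptyset$ and $|f(x)|$ for $A=[d]$. By Jensen's inequality, $\|M_Wf\|_{x,A}\leq\|f\|_{x,A\cap W}$, and so
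\begin{equation}\label{eq:jensen}
\|Q_Sf\|_{x,A}\lesssim\max_{A'\subseteq A\cap S}\|f\|_{x,A'}.
\end{equation}

\begin{lemma}\label{lem:slice}
Suppose that $\operatorname{Re}q\geq a/2$ and $|q|\leq2B$. Then $G_qt:=\Pi(qt)$ defines a bijection of $\cT$, and
\[
\|G_q^{-1}y\|_{x,A}\lesssim\max_{A'\subseteq A}\|y\|_{x,A'}\qquad\text{for all } y\in\cT,\ x,\ A.
\]
In particular, $G_q^{-1}$ is bounded for both $\|\cdot\|_2$ and $\|\cdot\|_\infty$, uniformly in $q$.
\end{lemma}
\begin{proof}
Let $t\in\cT$ and $y=G_qt$. Write $t=U+U'$, where $U:=\sum_{S\supseteq A}Q_St$. By \eqref{eq:jensen}, $\|U'\|_{x,A}\lesssim\max_{A'\subsetneq A}\|t\|_{x,A'}$, and $U'=0$ if $A=\emptyset$. The function $U$ is a sum of functions of $x_S$ with $A\subseteq S$ and $|S|\leq r$. For such $S$ we have $M_S(qt-y)=0$, whence $M_A((qt-y)\bar U)=0$. Therefore
\[
\frac a2\|U\|_{x,A}^2\leq\big|M_A(qU\bar U)(x)\big|=\big|M_A((y-qU')\bar U)(x)\big|\leq\big(\|y\|_{x,A}+2B\|U'\|_{x,A}\big)\|U\|_{x,A}.
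\]
Induction on $|A|$ gives $\|t\|_{x,A}\lesssim\max_{A'\subseteq A}\|y\|_{x,A'}$. In particular $\|t\|_\infty\lesssim\|G_qt\|_\infty$. This bound holds uniformly along the path $q_s=1-s+sq$, $s\in[0,1]$, and $G_{q_0}$ is the identity. By the method of continuity, $G_q$ is onto.
\end{proof}

\begin{lemma}\label{lem:Phi}
There is a constant $\delta>0$ such that every $\tilde p\in\cP_+$ admits a holomorphic map $u\colon\{y\in\cT:\|y\|_\infty<\delta\}\to\cT$, real for real $y$ and with $u(0)=0$, for which $\Phi(y):=\tilde pe^{u(y)}$ has the following properties.
\begin{enumerate}
\item[(i)] $\Pi\Phi(y)=\Pi\tilde p+y$, and $q=\Phi(y)$ satisfies the assumptions of Lemma \ref{lem:slice}.
\item[(ii)] If $p\in\cP_+$ and $\|p-\tilde p\|_\infty$ is below a suitable constant, then $p=\Phi(\Pi(p-\tilde p))$.
\item[(iii)] $\|P_\lambda\Phi(y)\|_*\lesssim1$ for all $\lambda$ and $y$.
\end{enumerate}
\end{lemma}
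\begin{proof}
The equation in (i) is equivalent to
\[
u=G_{\tilde p}^{-1}\big(y-\Pi(\tilde p(e^u-1-u))\big).
\]
By Lemma \ref{lem:slice}, the right side is $O(\delta_0)$-Lipschitz in $u$ on the ball $\|u\|_\infty\leq\delta_0\leq1$. Choose $\delta_0$ such that this Lipschitz constant is at most $1/2$, and such that $\operatorname{Re}e^u\geq1/2$ and $|e^u|\leq2$ on the ball. For small $\delta$ the ball is mapped into itself, so it contains a unique fixed point $u(y)$. The iterates started at $0$ are holomorphic in $y$, are real for real $y$, and converge uniformly. This proves (i).

If $p=\prod_Jf_J\in\cP_+$, then $|f_J|\geq a/B$, so $\log p=\sum_J\log|f_J|\in\cT$. In the situation of (ii), $\log(p/\tilde p)$ is thus a fixed point in the ball, and uniqueness gives the claim. Finally, grouping the terms $Q_Su(y)$ writes $\Phi(y)$ as a product over $J\in\cJ$ of uniformly bounded functions of $x_J$. So (iii) follows from Lemma \ref{lem:signs}(i).
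\end{proof}

\subsection{Properties of $\Phi$}

Let $\Phi_k:=D^k\Phi(0)$, a symmetric $k$-linear map. In this subsection, constants may also depend on $k$. Lemma \ref{lem:Phi}(iii) and Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\|P_\lambda\Phi_k[y_1,\dots,y_k]\|_*\lesssim\prod_{l=1}^k\|y_l\|_\infty
\end{equation}
and, for $\|y\|_\infty\leq\delta/2$,
\begin{equation}\label{eq:taylor}
\Big\|P_\lambda\Big(\Phi(y)-\tilde p-\sum_{j=1}^{k}\frac1{j!}\Phi_j[y,\dots,y]\Big)\Big\|_*\lesssim\|y\|_\infty^{k+1}.
\end{equation}
These bounds will control the bias. For the variance we need the squared Hilbert--Schmidt norm $\|\cdot\|^2_{\rm HS}$ of a multilinear map. This is the sum of the squared $L^2$-norms of its values when each argument runs through an $L^2$-orthonormal basis.

\begin{lemma}\label{lem:HS}
Let $1\leq j\leq k$ and $y_{j+1},\dots,y_k\in\cT$. Consider $\Lambda:=P_\lambda\Phi_k[\,\cdot\,,\dots,\cdot\,,y_{j+1},\dots,y_k]$ as a map on $\cT_{N_1}\times\dots\times\cT_{N_j}$. Then
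\[
\|\Lambda\|_{\rm HS}^2\lesssim\prod_{l>j}\|y_l\|_\infty^2\cdot
\begin{cases}
\lambda^r&\text{if } j=1,\\
\lambda^{r+1}\max\{N_2,\lambda\}^m\prod_{l=3}^jN_l^r&\text{if } j\geq2.
\end{cases}
\]
\end{lemma}
\begin{proof}
Fix $\|y\|_\infty<\delta$ and put $q:=\Phi(y)$. Differentiating the equation in Lemma \ref{lem:Phi}(i) shows that, with $t_i:=G_q^{-1}y_i$,
\[
D\Phi(y)[y_1]=qt_1,\qquad D^2\Phi(y)[y_1,y_2]=R_q(t_1t_2),\qquad\text{where } R_qf:=qf-qG_q^{-1}\Pi(qf).
\]
The operator $R_q$ vanishes on $\cT$. It is symmetric for the bilinear form $\int fg$, because $G_q$ is symmetric for this form on $\cT$.

For a $\lambda$-cell $c$, the function $M_W(q\phi_c)$ is bounded by $2B\lambda^{|W|-d/2}$ and supported on a set of measure $\lambda^{-|W|}$. Summing over the $\lambda^d$ cells and using $\|\Pi f\|_2^2\leq\sum_{J\in\cJ}\|M_Jf\|_2^2$, we obtain
\begin{equation}\label{eq:trace}
\sum_c\|M_W(q\phi_c)\|_2^2\lesssim\lambda^{|W|},\qquad\sum_c\|\Pi(q\phi_c)\|_2^2\lesssim\lambda^r.
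\end{equation}

\medskip\noindent\emph{Step 1:} The functional $y_1\mapsto\int\phi_cqt_1=\int\Pi(q\phi_c)\,t_1$ has $L^2$-norm $O(\|\Pi(q\phi_c)\|_2)$ by Lemma \ref{lem:slice}. Bessel's inequality and \eqref{eq:trace} yield
\begin{equation}\label{eq:first}
\|P_\lambda D\Phi(y)\|_{\rm HS}^2\lesssim\lambda^r\qquad\text{on }\cT_{N_1}.
\end{equation}

\medskip\noindent\emph{Step 2:} We show that
\begin{equation}\label{eq:second}
\|P_\lambda D^2\Phi(y)\|_{\rm HS}^2\lesssim\lambda^{r+1}\max\{N_2,\lambda\}^m\qquad\text{on }\cT_{N_1}\times\cT_{N_2}.
\end{equation}
Write $t_1t_2$ as the sum of $(Q_St_1)(Q_{S'}t_2)$ over $|S|,|S'|\leq r$. The terms with $|S\cup S'|\leq r$ lie in $\cT$ and are annihilated by $R_q$. Fix one of the other pairs, and put $W:=S\cup S'$ and $A:=S\cap S'$. Then $|A|\leq m$ and $r<|W|\leq2r-|A|$. The functions $F_c:=M_WR_q\phi_c$ satisfy $\sum_c\|F_c\|_2^2\lesssim\lambda^{|W|}$ by \eqref{eq:trace}, and
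\[
\int\phi_c\,R_q\big((Q_St_1)(Q_{S'}t_2)\big)=\int(Q_St_1)\,M_S(F_c\,Q_{S'}t_2).
\]
When $y_1$ runs through an orthonormal basis, the squared moduli of these numbers add up to $O(\|M_S(F_cQ_{S'}t_2)\|_2^2)$.

Next, for every $x$, the Cauchy--Schwarz inequality, \eqref{eq:jensen} and Lemma \ref{lem:slice} give
\[
|M_S(F_cQ_{S'}t_2)(x)|\leq\|F_c\|_{x,S}\|Q_{S'}t_2\|_{x,A}\lesssim\|F_c\|_{x,S}\max_{A'\subseteq A}\|y_2\|_{x,A'}\leq\|F_c\|_{x,S}\,N_2^{|A|/2}\|y_2\|_2.
\]
The last inequality holds because $y_2$ is constant on $N_2$-cells. Apply Bessel's inequality in $y_2$ for fixed $x$, integrate over $x$, and sum over $c$. The result is
\[
O\Big(N_2^{|A|}\sum_c\|F_c\|_2^2\Big)=O\big(N_2^{|A|}\lambda^{2r-|A|}\big).
\]
Since $|A|\leq m$, this proves \eqref{eq:second}.

\medskip\noindent\emph{Step 3:} The maps in \eqref{eq:first} and \eqref{eq:second} are holomorphic in $y$. By Cauchy's estimates, each further derivative at $y=0$ in a direction $y_l$ multiplies the bounds by $O(\|y_l\|_\infty^2)$. This proves the lemma for $j\leq2$.

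Now let $T$ be a linear map from $\cT_N$ to a Hilbert space with $\|Tf\|\leq\|f\|_\infty$. The space $\cT_N$ is the orthogonal sum of the spaces $Q_S\cS_N$, $|S|\leq r$, each of which lies in some $M_J\cS_N$. With independent uniform signs $\epsilon_c$ indexed by the $N$-cells $c$ of $[0,1]^r$,
\[
\|T\|_{\rm HS}^2\leq\sum_{J\in\cJ}\E\Big\|T\Big(N^{r/2}\sum_c\epsilon_c\mathbf 1_c(x_J)\Big)\Big\|^2\leq KN^r.
\]
Applying this successively to the arguments $3,\dots,j$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}

Put $\eta:=n^{-b/(4d)}$ and $k_0:=\lceil4d/b\rceil$. Split the sample into parts $0,\dots,k_0$ of size $\asymp n$, and write $\bar p^{\,l}_N$ for the histograms of part $l$.

\medskip\noindent\emph{Step 1: The estimator.} Let $N\asymp n^{1/(4d)}$. The elements of $\cP_+$ are uniformly $b$-H\"older. By Hoeffding's inequality and a union bound over the cells, with probability at least $1-1/n$,
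\[
\|\bar p_N^{\,0}-p\|_\infty\lesssim N^{-b}+N^d(\log n/n)^{1/2}\lesssim\eta.
\]
Let $\tilde p$ be the element closest to $\bar p^{\,0}_N$ in a fixed finite $\eta$-net contained in $\cP_+$, both with respect to $\|\cdot\|_\infty$. On the above event, $\|\tilde p-p\|_\infty\lesssim\eta$. We truncate the final estimator to $[0,B]$, so the complementary event contributes $O(1/n)$ to the risk. From now on we condition on part $0$ and assume that the event occurs.

Put $y:=\Pi(p-\tilde p)$, so that $p=\Phi(y)$. Let $\Delta_1:=P_1$ and $\Delta_N:=P_N-P_{N/2}$ for $N\geq2$. Since $y$ is $b$-H\"older, $y=\sum_N\Delta_Ny$ uniformly, and
\begin{equation}\label{eq:blocks}
\|\Delta_Ny\|_\infty\lesssim\min\{\eta,N^{-b}\}.
\end{equation}
For $l\geq1$, the random element $Y_N^l:=\Delta_N\Pi(\bar p_N^{\,l}-\tilde p)$ of $\cT_N$ has mean $\Delta_Ny$. Its covariance operator is at most $C/n$ times the identity. Define
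\[
\tilde g:=P_\lambda\tilde p+\sum_{k=1}^{k_0}\frac1{k!}\sum_{N_1\cdots N_k\leq H^2}P_\lambda\Phi_k[Y^1_{N_1},\dots,Y^k_{N_k}].
\]

\medskip\noindent\emph{Step 2: Bias.} By independence, $g:=\E\tilde g$ is obtained by replacing each $Y^l_N$ with $\Delta_Ny$. From \eqref{eq:cauchy}, \eqref{eq:taylor}, \eqref{eq:blocks} and $\eta^{k_0}\leq1/n\leq H^{-2b}$, we get
\begin{equation}\label{eq:bias}
\|P_\lambda p-g\|_*\lesssim\eta^{k_0+1}+\sum_{k=1}^{k_0}\sum_{N_1\cdots N_k>H^2}(N_1\cdots N_k)^{-b}\lesssim(\log n)^{k_0}H^{-2b}.
\end{equation}

\medskip\noindent\emph{Step 3: Variance.} If $\xi_1,\dots,\xi_j$ are independent and centered with covariance at most $C/n$, then their tensor product has covariance at most $(C/n)^j$. Hence $\E\|\Lambda[\xi_1,\dots,\xi_j]\|_2^2\leq(C/n)^j\|\Lambda\|_{\rm HS}^2$ for multilinear $\Lambda$.

The terms of $\tilde g$ with $k=1$ add up to $P_\lambda\Phi_1[\Pi(\bar p_N^{\,1}-P_N\tilde p)]$, where $N$ is the largest power of two not exceeding $H^2$. By Lemma \ref{lem:HS}, this has variance $O(\lambda^r/n)$.

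There are $O((\log n)^{k_0})$ terms with $k\geq2$. In each of them, split every argument into its mean and its centered part, and consider a resulting term with $j\geq1$ centered arguments. If $j=1$, its second moment is $O(\eta^2\lambda^r/n)$ by Lemma \ref{lem:HS} and \eqref{eq:blocks}. If $j\geq2$, use the symmetry of $\Phi_k$ to label the resolutions of the centered arguments as $N_1\geq\dots\geq N_j$. The second moment is $O(F\lambda^r/n)$, where
\[
F:=\frac{\lambda\max\{N_2,\lambda\}^m}{n}\prod_{l=3}^j\frac{N_l^r}n.
\]
If $N_2\leq\lambda$, then $F\leq(\lambda^r/n)^{j-1}\leq h^{2\beta}$. If $N_2>\lambda$, we claim that $F\leq\lambda H^m/n$. Note that $N_l^l\leq N_1\cdots N_l\leq H^2$.
\begin{itemize}
\item For $r=3$, we have $N_2\leq H$, and $N_l^3\leq H^2\leq n$ for $l\geq3$.
\item For $r=2$ and $j=2$, we have $N_2\leq H$.
\item For $r=2$ and $j\geq3$, we have $N_2N_3^2\leq H^2\leq Hn$, and $N_l^2\leq H\leq n$ for $l\geq4$.
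\end{itemize}
This proves the claim. Since $\eta$ and $h^\beta$ are negative powers of $n$, the triangle inequality gives
\[
\E\|\tilde g-g\|_2\lesssim\Big(\frac{\lambda^r}n\Big)^{1/2}\bigg(1+(\log n)^{k_0}\Big(\frac{\lambda H^m}n\Big)^{1/2}\bigg).
\]
It remains to apply Lemma \ref{lem:correct}, with the histogram of part $1$ and with $A=C(\log n)^{k_0}H^{-2b}$ from \eqref{eq:bias}. \qed

\subsection{Proof of Theorem \ref{thm:low}}

By Lemma \ref{lem:scales} and \eqref{eq:fine}, we again have to sum $e(\lambda)/\lambda$ over the $O(\log n)$ values $\lambda\leq1/h$. The first of the three terms in Proposition \ref{prop:scale} contributes $O(n^{-1/2}\log n)$ for $r=2$ and $O((hn)^{-1/2})=O(n^{-\alpha^*})$ for $r=3$.

In the first two cases of the theorem, choose $H^m=n/(\lambda(\log n)^{2k_0})$. Then the second term equals the first. The third term, divided by $\lambda$, is at most
\[
(\log n)^C\lambda^{b/m+r/4-1}n^{-1/4-b/m}\leq(\log n)^Cn^{-1/4-b/m},
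\]
because $b\leq1/2$. The assumptions on $\beta$ say precisely that $1/4+b/m>\alpha^*$, so these terms are negligible.

Now let $\beta\leq1/4$, so that $b=\beta$. Put $\lambda_*:=n^{(1-4\beta/m)/(2d-r)}\geq1$. Then
\[
n^{-\gamma}=\lambda_*^{d/2-1}n^{-1/2}=\lambda_*^{r/4-1}n^{-1/4-\beta/m}.
\]
By \eqref{eq:simple}, the resolutions $\lambda\leq\lambda_*$ contribute $O(n^{-\gamma})$. For $\lambda_*<\lambda\leq1/h$, choose $H=n^{1/m}\lambda_*/\lambda\in[1,n^{1/m}]$. After division by $\lambda(\log n)^{k_0}$, the second and third terms are
\[
\lambda_*^{m/2}n^{-1/2}\qquad\text{and}\qquad\lambda_*^{-\beta}\lambda^{\beta+r/4-1}n^{-1/4-\beta/m}.
\]
Both are at most $n^{-\gamma}$, since $m\leq d-2$ and $\beta+r/4\leq1$. \qed

\section{Lower bounds for rough factors}\label{sec:lower}

In this section we show that products of errors can dominate the risk. We let $k$ factors share $m=r-1$ variables and oscillate in them at the scale $n^{-1/m}$. The fine position of these variables then acts as a hidden variable. After averaging, it produces an interaction between $m+k$ variables.

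\begin{theorem}\label{thm:lower}
Let $r\in\{2,3\}$, $\beta\geq0$ and $2\leq k\leq d-r+1$. Then $R_n(\cP_+)\gtrsim n^{-\alpha_k}$.
\end{theorem}

For $r=k=2$, the densities in the proof are those of a Markov chain $x_1\to z\to x_2$.

\begin{proof}
If $2k\beta\geq m$, then $\alpha_k\geq1/2\geq\alpha^*$ and Lemma \ref{lem:basic} applies. So assume $2k\beta<m$. We call the first $m+k$ coordinates $(z,x_1,\dots,x_k)$ with $z\in[0,1]^m$. The others will be independent and uniform, and we omit them.

\medskip\noindent\emph{Step 1: The densities.} Put $\rho:=\rho_0n^{-\beta/m}$, where $\rho_0\leq1/2$ is a small constant. For a large constant $C_0$, let $\lambda$ and $N$ be the smallest powers of two with
\[
\lambda\geq C_0(n\rho^{2k})^{1/(m+2k-1)},\qquad N\geq n^{1/m}.
\]
Then $\lambda$ grows like a positive power of $n$, and $\lambda^{m+k-1}=o(n)$. In particular, $\lambda=o(N)$. We denote the $\lambda$-cells of $[0,1]^m$ by $c$ and its $N$-cells by $c'$.

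Fix nonzero smooth functions $\psi\colon(0,1)^m\to[0,1]$ and $\chi\colon(0,1)\to[-1,1]$ with compact support and $\int\chi=0$. Let $\psi_c$ and $\psi_{c'}$ be the copies of $\psi$ translated and dilated to the respective cells, and let $\chi_l(x):=\chi(\lambda x-l+1)$ for $l\in[\lambda]$. Given sign vectors $s_i^{c'}\in\{-1,1\}^\lambda$, define
\[
p_s(z,x):=\prod_{i=1}^k\Big(1+\rho\sum_{c'}\psi_{c'}(z)\sum_{l=1}^\lambda s_i^{c'}(l)\chi_l(x_i)\Big).
\]
The $i$-th factor integrates to one in $x_i$. So $p_s$ is a density under which $z$ is uniform. Each factor depends on $r$ variables, differs from $1$ by at most $\rho$, and is $O(\rho N)$-Lipschitz. Since $\beta<1$, it follows that $p_s\in\cP_+$ for small $\rho_0$.

\medskip\noindent\emph{Step 2: The prior.} Let $\theta_w$ be independent uniform signs, indexed by the $v:=\lambda^{m+k}$ triples $w=(c,I,l)$ with $I\in[\lambda]^{k-1}$ and $l\in[\lambda]$. Put $\kappa:=\frac14\lambda^{-(k-1)/2}$. Given $\theta$, draw $(s_1,\dots,s_k)=(s_1^{c'},\dots,s_k^{c'})$ independently for each $c'$, as follows. Let $c\supset c'$. The vectors $s_1,\dots,s_{k-1}$ are independent and uniform. Given these, the signs $s_k(l)$ are independent with means $\sin S_l$, where
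\[
S_l:=\kappa\sum_I\theta_{(c,I,l)}\,s(I),\qquad s(I):=\prod_{i<k}s_i(I_i).
\]
For $E\subseteq[k]\times[\lambda]$, consider the moment $\mu_\theta(c,E):=\E[\prod_{(i,l)\in E}s_i(l)\mid\theta]$. For $w=(c,I,l)$, write $\mu_\theta(w)$ for the moment with $E=\{(i,I_i):i<k\}\cup\{(k,l)\}$. We claim that
\begin{equation}\label{eq:moments}
\frac1v\sum_w\E|\mu_\theta(w)-\kappa\theta_w|\leq\frac\kappa{16},\qquad\operatorname{Var}\mu_\theta(c,E)\leq\lambda^{-(k-1)}\quad\text{for all } c,E.
\end{equation}

The number $\mu_\theta(w)-\kappa\theta_w$ is the Walsh coefficient of $\sin S_l-S_l$ at the character $s(I)$. Given $s_1,\dots,s_{k-1}$, the variable $S_l$ is a Rademacher sum with variance $1/16$. By Bessel's inequality,
\[
\sum_I\E(\mu_\theta(w)-\kappa\theta_w)^2\leq\frac{\E S_l^6}{36}\leq\frac{15}{36}\,16^{-3}\leq\lambda^{k-1}\Big(\frac\kappa{16}\Big)^2.
\]
This gives the first claim.

For the second, let $j$ be the number of elements of $E$ in $\{k\}\times[\lambda]$. If $j=0$, the moment does not depend on $\theta$. If $j=1$, it is a Walsh coefficient of some $\sin S_l$, which is odd in each of $s_1,\dots,s_{k-1}$. So it vanishes unless $E$ meets each block $\{i\}\times[\lambda]$, $i<k$, in an odd number of points. As $\lambda$ is even, permutations within these blocks then produce at least $\lambda^{k-1}$ different sets. The corresponding coefficients have the same law, and their squares add up to at most one. This gives the claim for $j=1$.

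If $j\geq2$, let $s'$ be an independent copy of $(s_1,\dots,s_{k-1})$ and put $\tau:=\lambda^{-(k-1)}\sum_Is(I)s'(I)$. Averaging over $\theta$ only, and writing $\omega:=\cos(2\kappa)^{\lambda^{k-1}}$, we have
\[
\Gamma:=\E_\theta[\sin S_l(s)\sin S_l(s')]=\tfrac12\big(\omega^{(1-\tau)/2}-\omega^{(1+\tau)/2}\big).
\]
Since $-1\leq\log\omega\leq0$, we get $|\Gamma|\leq|\tau|\leq1$. Different values of $l$ involve independent entries of $\theta$. Hence $\E\mu_\theta(c,E)^2\leq\E|\Gamma|^j\leq\E\tau^2=\lambda^{-(k-1)}$, and \eqref{eq:moments} is proved.

\medskip\noindent\emph{Step 3: The information in the sample.} Let $X$ be the whole sample and $\mathbb P_\theta$ its law given $\theta$. We show that the mutual information satisfies $\mathcal I(\theta;X)\leq v/8$.

Let $U$ be the list of all $\lfloor n\mu_\theta(c,E)\rfloor$ with $|E|<k$. Its entropy is $O(\lambda^{m+k-1}\log n)=o(v)$. Let $\theta'$ be a conditionally independent copy of $\theta$ given $U$. By the chain rule and convexity of the Kullback--Leibler divergence,
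\[
\mathcal I(\theta;X)\leq o(v)+\E\,\KL(\mathbb P_\theta\,\|\,\mathbb P_{\theta'}).
\]
Condition on the $z$-coordinates of the sample, whose law does not depend on $\theta$. The observations in different cells $c'$ are then independent, so their divergences add up. Suppose that $c'\subset c$ contains $\nu$ observations. Expanding the product shows that their $x$-coordinates have the joint density
\[
q_\theta(x)=\sum_{A\subseteq[\nu]\times[k]}\rho^{|A|}f_A(x)\,\mu_\theta(c,E_A(x)),\qquad x\in[0,1]^{\nu k},
\]
where $f_A$ and $E_A$ do not depend on $\theta$, $|f_A|\leq1$, and $|E_A(x)|\leq|A|$. Also $q_\theta\geq2^{-\nu k}$, because $\rho\leq1/2$.

For $|A|<k$, the moments under $\theta$ and $\theta'$ differ by at most $1/n$. For $|A|\geq k$ we use \eqref{eq:moments}. Bounding $\KL$ by the chi-squared divergence gives
\[
\E\,\KL(q_\theta\,\|\,q_{\theta'})\leq2^{\nu k}\,\E\int(q_\theta-q_{\theta'})^2\leq8^{\nu k}\big(n^{-2}+4\rho^{2k}\lambda^{-(k-1)}\big).
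\]
The count $\nu$ is binomial with mean at most one, so $\E\,8^{\nu k}\leq\exp(8^k)$. There are at most $4n$ cells $c'$. Therefore
\[
\mathcal I(\theta;X)\leq o(v)+Cn\rho^{2k}\lambda^{-(k-1)}\leq\big(o(1)+C\,C_0^{-(m+2k-1)}\big)v\leq v/8
\]
for large $C_0$.

Since the $\theta_w$ are independent, $\sum_w\mathcal I(\theta_w;X)\leq v/8$. If an estimator $\hat\theta_w$ errs with probability $\pi_w$, then $2(\frac12-\pi_w)^2\leq\mathcal I(\theta_w;X)$ by the inequalities of Fano and Pinsker. Thus, for any estimators,
\begin{equation}\label{eq:error}
\frac1v\sum_w\mathbb P(\hat\theta_w\neq\theta_w)\geq\frac14.
\end{equation}

\medskip\noindent\emph{Step 4: Passing to the Wasserstein distance.} For $w=(c,I,l)$ let
\[
F_w(z,x):=\psi_c(z)\,\chi_l(x_k)\prod_{i<k}\chi_{I_i}(x_i).
\]
For $c'\subset c$ put $\zeta_{c'}:=\int\psi_c\psi_{c'}^k\in[0,N^{-m}]$. The sum $\zeta:=\sum_{c'\subset c}\zeta_{c'}$ does not depend on $c$, and $\zeta\asymp\lambda^{-m}$ because $N/\lambda\to\infty$. For a probability measure $P$, define
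\[
T_w(P):=\frac{\lambda^k}{\zeta\,\rho^k\|\chi\|_2^{2k}}\int F_w\,dP.
\]
The $F_w$ have disjoint supports, so every sum $\sum_w\pm F_w$ is $O(\lambda)$-Lipschitz. By duality,
\begin{equation}\label{eq:dual}
\W(P,P')\gtrsim\frac{\rho^k}\lambda\cdot\frac1v\sum_w|T_w(P)-T_w(P')|.
\end{equation}

Integrating over $x_1,\dots,x_k$ first gives $T_w(p_s)=\sum_{c'\subset c}(\zeta_{c'}/\zeta)\,s^{c'}(I)\,s_k^{c'}(l)$. Given $\theta$, this has mean $\mu_\theta(w)$ and variance at most $\max_{c'}\zeta_{c'}/\zeta\lesssim\lambda^m/n=o(\kappa^2)$. By \eqref{eq:moments},
\[
\frac1v\sum_w\E|T_w(p_s)-\kappa\theta_w|\leq\frac\kappa8.
\]
On the other hand, for any estimator $\hat\nu$, applying \eqref{eq:error} to the signs of $T_w(\hat\nu)$ shows that $\frac1v\sum_w\E|T_w(\hat\nu)-\kappa\theta_w|\geq\kappa/4$. Now \eqref{eq:dual} and the triangle inequality yield
\[
\sup_{p\in\cP_+}\E\,\W(\hat\nu,p)\geq\E\,\W(\hat\nu,p_s)\gtrsim\frac{\rho^k\kappa}\lambda\asymp n^{-1/2}\lambda^{(m+k-2)/2}\asymp n^{-\alpha_k}.\qedhere
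\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BE} D.~Bartl and S.~Eckstein. Fast Wasserstein rates for estimating probability distributions of probabilistic graphical models. arXiv:2510.09270, 2025.

\bibitem{BR} P.~J. Bickel and Y.~Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a Ser. A}, 50, 1988.

\bibitem{BM} L.~Birg\'e and P.~Massart. Estimation of integral functionals of a density. \emph{Ann. Statist.}, 23, 1995.

\bibitem{CL} G.~Carlier and M.~Laborde. A differential approach to the multi-marginal Schr\"odinger system. \emph{SIAM J. Math. Anal.}, 52, 2020.

\bibitem{Dudley} R.~M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.}, 40, 1969.

\bibitem{FGL} J.~Fan, Y.~Gu, and X.~Li. Optimal estimation of a factorizable density using diffusion models with ReLU neural networks. arXiv:2510.03994, 2025.

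\bibitem{GPY} N.~Ghadermarzy, Y.~Plan, and \"O.~Yilmaz. Near-optimal sample complexity for convex tensor completion. \emph{Inf. Inference}, 8, 2019.

\bibitem{JN} A.~Juditsky and A.~Nemirovski. Functional aggregation for nonparametric regression. \emph{Ann. Statist.}, 28, 2000.

\bibitem{KT} A.~N. Kolmogorov and V.~M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}, 14, 1959.

\bibitem{KKOC} H.~K. Kwon, D.~Kim, I.~Ohn, and M.~Chae. Nonparametric estimation of a factorizable density using diffusion models. \emph{J. Mach. Learn. Res.}, 27, 2026.

\bibitem{Liang} T.~Liang. How well generative adversarial networks learn distributions. \emph{J. Mach. Learn. Res.}, 22, 2021.

\bibitem{NWB} J.~Niles-Weed and Q.~Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.}, 50, 2022.

\bibitem{OAS} K.~Oko, S.~Akiyama, and T.~Suzuki. Diffusion models are minimax optimal distribution estimators. In \emph{ICML}, 2023.

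\bibitem{Peyre} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.}, 24, 2018.

\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{RLTV} J.~Robins, L.~Li, E.~Tchetgen, and A.~van~der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}. IMS, 2008.

\bibitem{RTLV} J.~Robins, E.~Tchetgen Tchetgen, L.~Li, and A.~van~der Vaart. Semiparametric minimax rates. \emph{Electron. J. Stat.}, 3, 2009.

\bibitem{SS} N.~Srebro and A.~Shraibman. Rank, trace-norm and max-norm. In \emph{COLT}, 2005.

\bibitem{Stone} C.~J. Stone. The use of polynomial splines and their tensor products in multivariate function estimation. \emph{Ann. Statist.}, 22, 1994.

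\bibitem{Tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VTA1} R.~A. Vandermeulen, W.~M. Tai, and B.~Aragam. Breaking the curse of dimensionality in structured density estimation. arXiv:2410.07685, 2024.

\bibitem{VTA2} R.~A. Vandermeulen, W.~M. Tai, and B.~Aragam. Dimension-independent rates for structured neural density estimation. In \emph{ICML}, 2025.

\end{thebibliography}

\appendix

\section{Supplementary facts}

Both results below are standard. We include the arguments in the form needed above.

\begin{lemma}\label{lem:net}
Let $\cG\subset\cS_\lambda$ be finite, and suppose that every $P_\lambda p$, $p\in\cP$, is within $L^2$-distance $\varepsilon$ of $\cG$. Then $e(\lambda)\lesssim\varepsilon+((1+\log|\cG|)/n)^{1/2}$.
\end{lemma}
\begin{proof}
By truncation, we may assume that the elements of $\cG$ have values in $[0,B]$. Let $\hat g$ and $g^*$ be the elements closest to $\bar p_\lambda$ and $P_\lambda p$, respectively. With $\xi:=\bar p_\lambda-P_\lambda p$,
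\[
\|\hat g-P_\lambda p\|_2^2\leq\varepsilon^2+2\langle\xi,\hat g-g^*\rangle.
\]
Let $x>0$ and $\delta^2:=(x+\log|\cG|)/n$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-x}$ we have $\langle\xi,g-g^*\rangle\lesssim\delta\|g-g^*\|_2+\delta^2$ for all $g\in\cG$. On this event, $\|\hat g-P_\lambda p\|_2\lesssim\varepsilon+\delta$. Integrating the tail bound gives the claim.
\end{proof}

\begin{lemma}\label{lem:basic}
For all $r\geq2$ and $\beta\geq0$, we have $R_n(\cP_+)\gtrsim n^{-\alpha^*}$.
\end{lemma}
\begin{proof}
This is the lower bound in dimension $r$ from \cite{Liang,NWB}. Let $N$ be the smallest power of two with $N\geq1/h$. Take $\chi$ as in Section \ref{sec:lower}, and let $\chi_c$ be the copy of $\chi^{\otimes r}$ on the $N$-cell $c$ of $[0,1]^r$. For signs $\theta_c$ and a small constant $\rho_0$, the densities
\[
p_\theta(x):=1+\rho_0N^{-\beta}\sum_c\theta_c\chi_c(x_1,\dots,x_r)
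\]
belong to $\cP_+$. Testing against $N^{-1}\sum_c\theta_c\chi_c$ gives $\W(p_\theta,p_{\theta'})\gtrsim N^{-1-\beta-r}|\{c:\theta_c\neq\theta'_c\}|$. If $\theta$ and $\theta'$ differ in one entry, then $\KL(p_\theta\,\|\,p_{\theta'})\lesssim N^{-2\beta-r}\leq1/n$. Assouad's lemma \cite[Theorem 2.12]{Tsybakov} shows that every estimator of $\theta$ has worst-case expected Hamming error $\gtrsim N^r$. Hence $R_n(\cP_+)\gtrsim N^{-1-\beta}\asymp n^{-\alpha^*}$.
\end{proof}

\end{document}
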